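\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\SE}{\mathsf E}
\newcommand{\SP}{\mathsf P}
\newcommand{\CG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Large-scale limit of stationary distributions under\\
Join-Idle-Queue with many dispatchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a system of $n$ parallel servers and $n/r$ dispatchers under the
{\em Join-Idle-Queue} (JIQ) algorithm. Each idle server keeps a token at a
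randomly chosen dispatcher. A dispatcher uses a token for an arriving job if it
has one, and otherwise sends the job to a random server. Arrivals are Poisson.
The service time distribution has finite mean and a concave renewal function,
which covers all distributions with decreasing hazard rate.

We let $n\to\infty$ with $r$ and the load $\lambda<1$ fixed. JIQ was proposed for
this regime, but its steady-state limit here has been derived only heuristically.
For all $\lambda$ and $r$ we prove that (a) the stationary state is within
$O(n^{-1/2})$ of an explicit equilibrium point, so that the servers become
independent and a job waits as in an $M/G/1$ queue whose load depends on
$\lambda$ and $r$ only; and (b) for exponential service times, this point is a
global attractor of the mean-field differential equations.
\end{abstract}

\section{Introduction}

In a large server farm the flow of jobs is too heavy for one dispatcher, and the
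routing has to be shared among many. One would like each dispatcher to find idle
servers without querying them when a job arrives, and without coordinating with
the other dispatchers.

The {\em Join-Idle-Queue} (JIQ) algorithm of Lu, Xie, Kliot, Geller, Larus and
Greenberg \cite{Lu} was designed for this purpose. A server that becomes idle
places a token in the list, or {\em I-queue}, of a random dispatcher. A dispatcher
sends an arriving job to a server from its I-queue, or to a random server if the
I-queue is empty. The asymptotic regime in \cite{Lu} is the one where the numbers
of servers and dispatchers grow in a fixed ratio $r$. A positive fraction of the
I-queues is then empty. The heuristic argument of \cite{Lu} predicts that this
fraction is constant in steady state and insensitive to the service time
distribution, and that jobs are delayed as in an $M/G/1$ queue with a reduced load.

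The prediction has been made more precise for exponential service times.
Mitzenmacher \cite{Mit} derived mean-field equations for the version of JIQ in
which a server that receives a randomly routed job leaves its token in place, and
studied them numerically. Wang, Feng and Cheng \cite{WFC} considered the version
in which the token is withdrawn, so that I-queues contain only idle servers, as
the analysis in \cite{Lu} supposes. Assuming that the servers are independent,
they computed the equilibrium point. They also identified the step of a rigorous
proof that is not standard, namely global convergence of the mean-field
equations, and left it open.

The rigorous results we know of concern one dispatcher \cite{St15,FS,LGY} or a
fixed number of them \cite{St17,vdB}. With equally loaded dispatchers, random
routing then vanishes in the limit. In the regime of \cite{Lu} it persists and
creates a feedback loop. Empty I-queues cause jobs to be queued at busy servers,
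and these jobs delay the tokens that would refill the I-queues. The mean-field
equations lack the monotonicity on which proofs such as those of \cite{St15,BLP}
are based, because a larger number of busy servers produces tokens faster.
Uniqueness of the equilibrium is not enough either: the equilibrium of a natural
load balancing rule can be unstable \cite{SY}.

In this paper we establish the limit for the model of \cite{WFC}, at every load
$\lambda<1$ and every ratio $r$. We allow any service time distribution with
finite mean and a concave renewal function. The main result is that the stationary
mean square distance from the equilibrium point is $O(1/n)$, with a constant that
does not depend on the service time distribution. Asymptotic independence,
insensitivity and the reduced load formula follow. For exponential service times
we also prove the global convergence left open in \cite{WFC}.

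The proof cuts the feedback loop into two halves. For an arbitrary time-varying
rate of random routing, the server dynamics force this rate to be positively
correlated with the number of idle servers. The I-queue dynamics allow only a
strictly smaller correlation. Both statements can hold only if nothing
fluctuates. This is a dissipativity argument in the sense of control theory
\cite{Wil}. For the servers we use the contraction of relative entropy under
Markov kernels (cf.\ \cite{MMP}). For the I-queues we use a Poisson representation
\cite{GC} and the synchronous coupling of reflected processes (cf.\ \cite{Tan}).
These tools are classical. The two inequalities obtained from them,
Propositions~\ref{prop-server} and \ref{prop-iq}, appear to be new. A broad survey
of JIQ and related algorithms is given in \cite{survey}.

Section~\ref{sec-model} defines the model and its equilibrium point, and
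Section~\ref{sec-main} states the results, Theorems~\ref{th-main} and
\ref{th-ode}. The two halves of the loop are analyzed in
Sections~\ref{sec-server} and \ref{sec-iq}. The theorems are proved in
Sections~\ref{sec-proof} and \ref{sec-ode}, respectively.

\section{Model}\label{sec-model}

\subsection{The model; JIQ algorithm}

There are $n$ servers and $R=n/r$ dispatchers. The ratio $r>0$ is fixed, and $n$
runs through values for which $R\ge2$ is an integer. Jobs arrive at the
dispatchers as independent Poisson processes of rate $\lambda r$, so the total
rate is $\lambda n$, where $0<\lambda<1$. Job sizes are i.i.d.\ copies of a
random variable $S>0$ with distribution function $G$ and mean $1$. Each server
has an infinite buffer and works at unit speed under any non-idling discipline.

Every idle server has exactly one token, located in the I-queue of some
dispatcher. Busy servers have none.

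{\bf Routing:} A job that finds a non-empty I-queue goes to a server chosen
uniformly from that I-queue. A job that finds an empty I-queue {\em overflows}:
it goes to a server chosen uniformly among all $n$. In both cases, if the chosen
server was idle, its token is removed.

{\bf Token placement:} A server that becomes idle sends a token to a uniformly
chosen dispatcher.

This is the distributed JIQ algorithm of \cite{WFC}; it is called PULL-2 in
\cite{St17}. The server workloads $W_i(t)$, together with the token locations,
form a Markov process that does not depend on the service discipline.

\begin{assumption}\label{ass-G}
The renewal function $U(t)=\sum_{k\ge1}\BP\{S_1+\dots+S_k\le t\}$, where the $S_i$
are i.i.d.\ copies of $S$, is concave on $[0,\infty)$.
\end{assumption}

\begin{remark}
Brown \cite{Brown} proved that $U$ is concave whenever $G$ has decreasing
(non-increasing) hazard rate. Thus exponential, hyperexponential and Pareto
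(Lomax) distributions are allowed, as are gamma and Weibull distributions with
shape at most $1$. The variance may be infinite. The assumption is strictly
weaker than decreasing hazard rate \cite{Yu}. It enters the proofs only through
Lemma~\ref{lem-eps}.
\end{remark}

For the system with $n$ servers we denote by\\
$F^n(t,w)$ the fraction of servers with $W_i(t)>w$;\\
$B^n(t)=F^n(t,0)$ the fraction of busy servers;\\
$Y^n_j(t)$ the fraction of I-queues with at least $j$ tokens;\\
$u^n(t)=\lambda(1-Y^n_1(t))$ the {\em overflow rate} per server.\\
Counting tokens, we see that the mean I-queue length is
\begin{equation}\label{eq-count}
m^n(t)=\sum_{j\ge1}Y^n_j(t)=r(1-B^n(t)).
\end{equation}
An I-queue of length $j\ge1$ loses a token at rate $\lambda r+ju^n(t)$.

\subsection{Equilibrium point}\label{sec-eq}

If the overflow rate is a constant $u\in(0,\lambda]$, busy periods have mean
$1/(1-u)$, and so they should end at rate $\lambda(1-u)$ per server. Accordingly,
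let $(y_j(u))$ be the stationary distribution of the birth-and-death chain with
birth rate $\lambda r(1-u)$ and death rates $\lambda r+ju$, $j\ge1$. Let $\bar m(u)$
be its mean. Equating the average birth and death rates gives
\begin{equation}\label{eq-flow}
\lambda y_0(u)=u\,(\lambda+\bar m(u)/r).
\end{equation}
The ratios $y_j(u)/y_{j-1}(u)$ decrease in $u$ and tend to $1$ as $u\downarrow0$.
Hence the continuous function $\bar m$ is strictly decreasing, and $\bar m(0+)=\infty$.
By \eqref{eq-flow}, $\bar m(\lambda)<r(1-\lambda)$. So there is a unique
$u^*\in(0,\lambda)$ such that
\[
\bar m(u^*)=m^*:=r(1-\lambda).
\]
Put $p^*=u^*/\lambda=y_0(u^*)$ and $Y^*_j=\sum_{i\ge j}y_i(u^*)$. Equivalently, $p^*$
is the root in $(0,1)$ of the equation found in \cite{WFC},
\[
p\sum_{j\ge0}\ \prod_{i=1}^j\frac{r(1-\lambda p)}{r+ip}=1 .
\]
None of these quantities depends on $G$.

Let $\bar G=1-G$, let $G_e$ be the distribution with density $\bar G$, and let
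$S^e_1,S^e_2,\dots$ be i.i.d.\ with distribution $G_e$. The equilibrium workload
tail is
\[
F^*(w)=\lambda(1-u^*)\sum_{k\ge1}(u^*)^{k-1}\,\BP\{S^e_1+\dots+S^e_k>w\}.
\]
By the Pollaczek--Khinchine formula, $p^*F^*(\cdot)$ is the tail of the
first-come-first-served (FCFS) waiting time in the $M/G/1$ queue with load $u^*$.

\subsection{Basic notation}

For a function $f$ on $[0,\infty)$ we write
\[
\CG f(w)=\int_{[0,w]}f(w-x)\,G(dx),\qquad
\CG_e f(w)=\int_0^wf(w-x)\bar G(x)\,dx .
\]
With $\bar G_e=1-G_e$, direct calculation gives
\begin{equation}\label{eq-PK}
\int_0^w(f-\CG f)(x)\,dx=\CG_ef(w),\qquad F^*=\lambda\bar G_e+u^*\CG_eF^* .
\end{equation}
The identity operator is $I$, a prime denotes the time derivative, and
$a^+=\max(a,0)$. We often omit $dt$ in time integrals. The letters $C$ and $c$
denote positive constants that may change from line to line. They depend only on
$\lambda$ and $r$, and in Section~\ref{sec-iq} also on the parameter $v_0$
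introduced there.

\section{Main results}\label{sec-main}

A system variable written without its time argument refers to the stationary
regime.

\begin{theorem}\label{th-main}
Let $0<\lambda<1$ and $r>0$, and let Assumption~\ref{ass-G} hold. Then:\\
(i) For each $n$ the process is regenerative with finite mean cycle length, and
has a unique stationary distribution.\\
(ii) There are constants $C=C(\lambda,r)$ and $C_w=C_w(\lambda,r)$, $w\ge0$, such
that for all $n$
\[
\BE\Bigl[(B^n-\lambda)^2+\sum_{j\ge1}(Y^n_j-Y^*_j)^2\Bigr]\le\frac Cn,
\qquad
\BE\bigl(F^n(w)-F^*(w)\bigr)^2\le\frac{C_w}n .
\]
\end{theorem}

\begin{coroll}\label{cor-main}
In the stationary regime, as $n\to\infty$:\\
(i) Any fixed number of workloads and I-queue lengths converge jointly in
distribution to independent random variables, with tails $F^*$ and $Y^*$
respectively.\\
(ii) Under FCFS, the waiting time $D^n$ of a job satisfies
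$\sup_w|\BP\{D^n>w\}-p^*F^*(w)|\le Cn^{-1/2}$. In particular, the probability of
waiting tends to $u^*$. If $\BE S^2<\infty$, then
\[
\BE D^n\to\frac{u^*\,\BE S^2}{2(1-u^*)} .
\]
\end{coroll}

Now let the service times be exponential, and let $s_k$ stand for the fraction
of servers with at least $k$ jobs. The transition rates in \cite{WFC} give the
following mean-field equations, where $Y_0=1$ and $u=\lambda(1-Y_1)$:
\begin{subequations}\label{eq-ode}
\begin{align}
s_1'&=\lambda-(1+u)s_1+s_2,\qquad
s_k'=us_{k-1}-(1+u)s_k+s_{k+1},\quad k\ge2,\label{eq-ode-s}\\
Y_j'&=r(s_1-s_2)(Y_{j-1}-Y_j)-(\lambda r+ju)(Y_j-Y_{j+1}),\quad j\ge1.\label{eq-ode-y}
\end{align}
\end{subequations}
We consider solutions such that, at all times, $(s_k)$ and $(Y_j)$ are
non-increasing sequences in $[0,1]$ with $\sum_{j\ge1}Y_j=r(1-s_1)$.

\begin{theorem}\label{th-ode}
Let $0<\lambda<1$ and $r>0$. Every solution of \eqref{eq-ode} with
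$\sum_ks_k(0)<\infty$ satisfies $s_k(t)\to\lambda(u^*)^{k-1}$ and
$Y_j(t)\to Y^*_j$ as $t\to\infty$, for all $k$ and $j$.
\end{theorem}

\begin{remark}
We do not know whether Theorem~\ref{th-main}(ii) holds without
Assumption~\ref{ass-G}. The results also do not cover JIQ without token
withdrawal \cite{Mit}, or the variants with several random choices in
\cite{Lu,WFC}.
\end{remark}

Both theorems are derived from one deterministic estimate,
Proposition~\ref{prop-loop}. It concerns a model of the servers and a model of an
I-queue, each driven by arbitrary inputs. It bounds their distance from
equilibrium by the extent to which they are inconsistent with each other. We then
drive the two models with the inputs produced by the actual system.

\section{Servers under a given overflow rate}\label{sec-server}

Fix a measurable function $u:\BR\to[0,\lambda]$. Consider a single-server queue
with Poisson arrivals of intensity $u(t)$, $t\in\BR$, and job sizes distributed as
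$G$. Let $A(s,t]$ be the work arriving in $(s,t]$, and let
\[
\tau(s,x)=\inf\{t\ge s:\ t-s-A(s,t]\ge x\}
\]
be the time at which the queue empties if it holds work $x$ at time $s$. The
variable $\tau(s,x)-s$ is stochastically dominated by its counterpart for
$u\equiv\lambda$, whose mean is $x/(1-\lambda)$.

For a distribution $\eta$ on $[0,\infty)$, let $P_\eta(s,\cdot)$ be the
distribution of $\tau(s,x)$ when $x$ is drawn independently from $\eta$. By the
strong Markov property, composing these kernels corresponds to convolving the
distributions $\eta$. For a bounded measurable function $h$ on $\BR$, we write
$hP_\eta$ for the measure $\int h(s)P_\eta(s,\cdot)\,ds$, and also for its density.
Put $K=P_{G_e}$. Finally, let
\[
V(t)=\sup_{s\le t}\bigl(A(s,t]-(t-s)\bigr),\qquad \pi(t)=\BP\{V(t)=0\}.
\]
Comparison with $u\equiv\lambda$ shows that $1-\lambda\le\pi\le1$.

\begin{lemma}\label{lem-inv}
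We have $\pi P_\eta=\pi$ for every $\eta$, and $uK=1-\pi$.
\end{lemma}

\begin{proof}
Define $Z$ by $Z(0)=0$ and $Z(t)-Z(s)=t-s-A(s,t]$. This process has no upward
jumps and tends to $\pm\infty$ as $t\to\pm\infty$. Its running maximum $Z+V$
grows at rate $\one\{V(t)=0\}$. If $\theta(z)$ is the first time $Z$ reaches
level $z$, then $\tau(\theta(z),x)=\theta(z+x)$. Therefore, for $f\ge0$,
\[
\int f(\tau(t,x))\one\{V(t)=0\}\,dt=\int f(\theta(z+x))\,dz
=\int f(t)\one\{V(t)=0\}\,dt .
\]
Since $V(t)$ and $\tau(t,x)$ are independent, taking expectations proves the
first claim.

For the second, serve the jobs in preemptive last-come-first-served order. A job
arriving at time $s$ has received $x$ units of service at time $\tau(s,x)$. So
$\int f(t)\one\{V(t)>0\}\,dt$ is the sum, over jobs $(s,S)$, of
$\int_0^Sf(\tau(s,x))\,dx$. The expectation of this sum is
$\int u(s)\int_0^\infty\bar G(x)\,\BE f(\tau(s,x))\,dx\,ds$, as required.
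\end{proof}

If $0\le a_1\le h\le a_2$, then $a_1\pi\le h\le a_2\pi/(1-\lambda)$. By the lemma,
$hP_\eta$ does have a density, and it lies between $a_1(1-\lambda)$ and
$a_2/(1-\lambda)$. Define
\[
b=\lambda\,\one K,\qquad \delta=\lambda-b ,
\]
where $\one$ is the constant function. Lemma~\ref{lem-cmp-server} will show that
$b(t)$ is the fraction of busy servers in a large system with overflow rate
$u(\cdot)$. We have $b\ge\lambda\pi K=\lambda\pi$ and $b\ge uK=1-\pi$. Hence,
almost everywhere,
\begin{equation}\label{eq-b}
\frac{\lambda}{1+\lambda}\le b\le\frac{\lambda}{1-\lambda}.
\end{equation}

\begin{prop}\label{prop-server}
There is a function $\omega(T)=o(T)$, depending only on $G$ and bounded if
$\BE S^2<\infty$, such that for every $u(\cdot)$ and every $T>0$
\[
\int_0^T(u-u^*)\,\delta\ \ge\ \int_0^T\delta\log\frac\lambda b\ -\ C\omega(T).
\]
\end{prop}

The proof needs a representation of $K$ as a geometric number of small steps.

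\begin{lemma}\label{lem-eps}
There are a function $\omega$ as above and kernels $K_\epsilon=P_{\eta_\epsilon}$,
$0<\epsilon\le1$, with $K_1=K$, such that
\begin{equation}\label{eq-res}
K=\bigl(\epsilon I+(1-\epsilon)K\bigr)K_\epsilon .
\end{equation}
The amounts of Lebesgue measure that $K_\epsilon$ carries into $[0,T]$ and out of
$[0,T]$ are both at most $C\epsilon\,\omega(T)$. Consequently, for bounded $h$,
\begin{equation}\label{eq-bdry}
\Bigl|\int_0^T(hK_\epsilon-h)\Bigr|\le C\epsilon\,\omega(T)\sup|h| .
\end{equation}
\end{lemma}

\begin{proof}
By Assumption~\ref{ass-G} and the elementary renewal theorem, $U$ has a density
of the form $1+\nu((t,\infty))$, where $\nu$ is a measure on $(0,\infty)$ with
$\int\min(x,1)\,\nu(dx)<\infty$. The reciprocal of the Laplace transform of $G_e$
is therefore
\[
\frac{\theta}{1-\BE e^{-\theta S}}
=\theta+\theta\int_0^\infty e^{-\theta t}\,U(dt)=1+\psi(\theta),\qquad
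\psi(\theta)=\theta+\int(1-e^{-\theta x})\,\nu(dx).
\]
The function $\psi$ is the Laplace exponent of a subordinator. Let $S_\epsilon$ be
the value of this subordinator at an independent exponential time of mean
$\epsilon$, and let $\eta_\epsilon$ be its distribution. Its Laplace transform is
$1/(1+\epsilon\psi)$. Then \eqref{eq-res} follows from
\[
\frac1{1+\psi}=\Bigl(\epsilon+\frac{1-\epsilon}{1+\psi}\Bigr)\frac1{1+\epsilon\psi}.
\]

Put $\omega(T)=T\psi(1/T)$. Since $\psi$ is concave and $\psi(0+)=0$, we have
$\omega(T)=o(T)$, and $\omega(T)$ is at most the slope of $\psi$ at $0$, which is
$\BE S^2/2$. Let $\tau_\epsilon$ be the time a queue with arrival rate $\lambda$
needs to empty from workload $S_\epsilon$. The mass carried out of $[0,T]$ is at
most
\[
\BE\min(\tau_\epsilon,T)\le\frac{\BE\min(S_\epsilon,T)}{1-\lambda}
\le\frac{2T\,\BE(1-e^{-S_\epsilon/T})}{1-\lambda}
\le\frac{2\epsilon\,\omega(T)}{1-\lambda},
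\]
where the first step is Jensen's inequality given $S_\epsilon$. For the invariant
measure $\pi(t)\,dt$, the masses carried in and out are equal. Since
$1-\lambda\le\pi\le1$, this also bounds the Lebesgue mass carried in.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-server}]
Let $\phi(x,y)=x\log(x/y)$, which is the supremum over rational $a>0$ of the
linear functions $x(1+\log a)-ay$. The map $h\mapsto hK_\epsilon$ is linear and
positive. So, for positive $f$ and $g$ bounded away from $0$ and $\infty$, we have
$\phi(fK_\epsilon,gK_\epsilon)\le\phi(f,g)K_\epsilon$ a.e. By \eqref{eq-bdry},
\begin{equation}\label{eq-dp}
\int_0^T\phi(fK_\epsilon,gK_\epsilon)\le\int_0^T\phi(f,g)
+C\epsilon\,\omega(T)\sup|\phi(f,g)| .
\end{equation}
Put $\zeta=u-uK=u+\pi-1$, and note that $|\zeta|\le\lambda$. By \eqref{eq-bdry},
\begin{equation}\label{eq-means}
\Bigl|\int_0^T\delta\Bigr|+\Bigl|\int_0^T\zeta\Bigr|\le C\omega(T).
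\end{equation}

First apply \eqref{eq-dp} with $\epsilon=1$, $f=\pi$ and $g=\one$. As
$\pi K=\pi$ and $\one K=b/\lambda$, we obtain
$\int_0^T\pi\log(\lambda/b)\le C\omega(T)$. Since
$\log(\lambda/b)\ge\delta/\lambda$,
\begin{equation}\label{eq-first}
\int_0^T\pi\delta\le C\omega(T).
\end{equation}

Next, we have $\lambda\one K=b$ and, by Lemma~\ref{lem-inv}, $(\pi+u)K=\one$.
Using \eqref{eq-res}, these two identities become
\[
b=(b+\epsilon\delta)K_\epsilon,\qquad \one=(\one+\epsilon\zeta)K_\epsilon .
\]
So \eqref{eq-dp} and \eqref{eq-b} give
$\int_0^T[\phi(b+\epsilon\delta,1+\epsilon\zeta)-\phi(b,1)]\ge-C\epsilon\,\omega(T)$.
Divide by $\epsilon$ and let $\epsilon\downarrow0$:
\[
\int_0^T\bigl[(1+\log b)\,\delta-b\,\zeta\bigr]\ge-C\omega(T).
\]
The integrand equals
$\zeta\delta-\delta\log(\lambda/b)+(1+\log\lambda)\delta-\lambda\zeta$. By
\eqref{eq-means},
\begin{equation}\label{eq-second}
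\int_0^T\zeta\delta\ge\int_0^T\delta\log\frac\lambda b-C\omega(T).
\end{equation}
Finally, $(u-u^*)\delta=\zeta\delta-\pi\delta+(1-u^*)\delta$. The result follows
from \eqref{eq-means}--\eqref{eq-second}.
\end{proof}

\section{An I-queue under given inputs}\label{sec-iq}

\subsection{Poisson representation}

Fix $v_0\in(0,\lambda]$, a measurable function $v:[0,\infty)\to[v_0,\lambda]$, and a
non-decreasing function $\beta$ with $\beta(0)=0$. We assume that $\beta$ is either
absolutely continuous or a right-continuous step function. Consider a chain
$N(t)$, with $N(0)=0$, that has Poisson births with mean measure $d\beta$ and death
rate $\lambda r+jv(t)$ in state $j\ge1$. We write $\SP$ and $\SE$ for probability and
expectation with the inputs held fixed, and put $\hat Y_j(t)=\SP\{N(t)\ge j\}$.
Away from the steps of $\beta$,
\begin{equation}\label{eq-Y}
\hat Y_j'=\beta'(\hat Y_{j-1}-\hat Y_j)-(\lambda r+jv)(\hat Y_j-\hat Y_{j+1}),
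\qquad j\ge1 .
\end{equation}

Define a process $X(t)\ge0$, with $X(0)=0$, as follows. At the points of a Poisson
process of rate $\lambda r$ it jumps from $X$ to $(X-\xi)^+$, where the $\xi$ are
independent unit exponentials. Otherwise $dX=d\beta-vX\,dt$. Then $N(t)$ has the
distribution of the number of points of an independent unit Poisson process in
$[0,X(t)]$. Indeed, increasing $X$ adds a Poisson number of points, and
contracting $X$ amounts in distribution to independent thinning. The jump cuts
the interval at its last point, if there is one, and so removes exactly one
point. Since $X(t)\le\beta(t)$, all series below converge locally uniformly in $t$.

The advantage of $X$ is that births act on it by translation, and so do not affect
its centered moments. Put
\[
p=\SP\{N=0\}=\SE e^{-X},\qquad m=\SE N=\SE X,\qquad
\kappa=\sigma^2=\mathsf{Var}\,X .
\]
A jump from $x$ changes $X$ by $-(1-e^{-x})$ on average, and changes $X^2$ by
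$2(1-e^{-x})-2x$ on average. For absolutely continuous $\beta$ this gives
\begin{equation}\label{eq-mom}
m'=\beta'-vm-\lambda r(1-p),\qquad
\kappa'=2\lambda r\bigl(1-p(1+m)\bigr)-2v\kappa .
\end{equation}
In particular, $\kappa\le\lambda r/v_0$.

For the constant inputs $\beta'=\lambda r(1-u^*)$ and $v=u^*$, the dynamics of $X$
contract distances at rate $u^*$ and preserve $[0,\lambda r/u^*]$. So they have a
stationary version $X^*(t)$, which we construct with the same jump times and the
same $\xi$'s as $X$. The Poisson mixture of $X^*$ is stationary for the chain of
Section~\ref{sec-eq}. Hence it has tail $(Y^*_j)$, and $\SE e^{-X^*}=p^*$,
$\SE X^*=m^*$. Let $\kappa^*=(\sigma^*)^2$ be the variance of $X^*$. By
\eqref{eq-mom},
\begin{equation}\label{eq-D}
\lambda r=u^*D,\qquad\text{where } D=r(1+m^*)+\kappa^* .
\end{equation}
We have $\sigma^*>0$, since otherwise \eqref{eq-D} would give $e^{m^*}=1+m^*$.

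\begin{remark}
By \eqref{eq-D}, $p^*=1/(1+r(1-\lambda)+\kappa^*/r)$. The approximation in
\cite{Lu}, which neglects overflow to idle servers, corresponds to dropping the
term $\kappa^*/r$.
\end{remark}

\subsection{A bound on the variance}

\begin{lemma}\label{lem-var}
We have $\sigma^*\le m^*$. If $\beta$ is absolutely continuous and
$h=(m-r/(1+\lambda))^+$, then
\[
\int_0^T\one\{\sigma>r(1-2\lambda/5)\}\le C\int_0^Th^2 .
\]
\end{lemma}

\begin{proof}
For the moment let $L\in(0,r]$ be arbitrary and let $h=(m-L)^+$. Put
$T_j=\SE(N-j)^+$ and $H_j=T_j-L\hat Y_j$, so that $H_0^+=h$. For $j\ge1$, the
sequence $(T_j)$ satisfies \eqref{eq-Y} with the additional term $-vT_j\le0$ on the
right. Therefore, almost everywhere,
\[
(H_j^+)'\le\beta'(H_{j-1}^+-H_j^+)-(\lambda r+jv)(H_j^+-H_{j+1}^+),\qquad j\ge1 .
\]
Summing by parts, we find that $H=\sum_{j\ge1}H_j^+$ satisfies
$H'\le\beta'h-vH$. Let $\Xi=H-h^2/2$. We have $(h^2/2)'=hm'$, so by
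\eqref{eq-mom} the terms with $\beta'$ cancel:
\begin{equation}\label{eq-Xi}
\Xi'\le-vH+h(vm+\lambda r)\le-v\,\Xi+h^2+2\lambda rh .
\end{equation}
Also $\sum_{j\ge1}T_j=\SE N(N-1)/2=(\kappa+m^2)/2$. It follows that
$2\sum_{j\ge1}H_j=\kappa-L^2+(m-L)^2$, and hence
\begin{equation}\label{eq-kappa}
\kappa\le L^2+2\,\Xi .
\end{equation}

The same calculation applies to $X^*$. With $L=m^*$ we have $h=0$, and $\Xi$ is
constant. So $\Xi\le0$ by \eqref{eq-Xi}, and $\sigma^*\le m^*$ by \eqref{eq-kappa}.

For $X$, take $L=r/(1+\lambda)$ and $L_1=r(1-2\lambda/5)$. Since
$L\le r(1-\lambda/2)$, the number $a=(L_1^2-L^2)/4$ is positive. Using
$\Xi(0)=0$ and $h^2+2\lambda rh\le v_0a+Ch^2$, we obtain from \eqref{eq-Xi}
\[
\Xi(t)\le a+C\int_0^te^{-v_0(t-s)}h(s)^2\,ds .
\]
If $\sigma(t)>L_1$, then $\Xi(t)>2a$ by \eqref{eq-kappa}, so the last term exceeds
$a$. Integrating over $t$ completes the proof.
\end{proof}

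\subsection{The dissipation inequality}

Let $\rho(t)$ be the standard deviation of $X(t)-X^*(t)$, and let $d=(m-m^*)/r$.

\begin{prop}\label{prop-iq}
With $h$ as in Lemma~\ref{lem-var}, for all inputs and all $T>0$,
\[
\int_0^T\bigl[(v-u^*)\,d+c\rho^2\bigr]\le\frac78\int_0^Td^2
+C\int_0^T\bigl[(v-\lambda p)^2+h^2\bigr]+C .
\]
\end{prop}

\begin{proof}
It suffices to treat absolutely continuous $\beta$. Indeed, a step function can be
replaced by $k\int_{(t-1/k)^+}^t\beta(s)\,ds$. As $k\to\infty$, the corresponding
$X(t)$ converges almost surely and boundedly for a.e.\ $t\le T$, and the
inequality passes to the limit. Write
\[
\mu=m-m^*=rd,\qquad x=\sigma-\sigma^*,\qquad e_1=v-\lambda p .
\]
Note that $|x|\le\rho\le\sigma+\sigma^*\le C$.

Let $J=X-X^*$, so that $\rho^2=\SE J^2-\mu^2$. Jumps do not increase $|J|$, and
they contribute $\lambda r(p-p^*)$ to $\mu'$. Births translate $J$ and do not
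change $\rho$. Hence
\[
(\rho^2)'\le-2r\mu(\lambda p-u^*)+2\,\mathsf{Cov}(J,\,u^*X^*-vX).
\]
Since $2\,\mathsf{Cov}(J,X)=\kappa-\kappa^*+\rho^2$ and
$2\,\mathsf{Cov}(J,X^*)=\kappa-\kappa^*-\rho^2$, this reads
\begin{equation}\label{eq-rho}
(\rho^2)'\le-2r\mu(v-u^*-e_1)-(v+u^*)\rho^2-(v-u^*)(\kappa-\kappa^*).
\end{equation}

The last term, which comes from token withdrawal, has no definite sign. We
compensate for it with a function of $\kappa$. Put
\[
\Gamma=-\frac{\sigma^*}D\int_{\kappa^*}^{\kappa}(\sqrt s-\sigma^*)\,ds,\qquad
\gamma=\frac{r\sigma^*}D .
\]
By Lemma~\ref{lem-var}, $0<\gamma\le1$. By \eqref{eq-mom} and \eqref{eq-D},
$\kappa'=2u^*D-2v(D+r\mu+\kappa-\kappa^*)+2re_1(1+m)$. Therefore
\[
\Gamma'=2\sigma^*x(v-u^*)+2v\gamma x\mu
+2vx^2\,\frac{\sigma^*(\sigma+\sigma^*)}D-2\gamma xe_1(1+m).
\]
Add this to \eqref{eq-rho} and use $\kappa-\kappa^*=x^2+2\sigma^*x$. For
$\Phi=\rho^2+\Gamma$ we get
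\begin{multline}\label{eq-Phi}
\Phi'\le-2r\mu(v-u^*)-(v+u^*)(\rho^2-x^2)\\
+2v\Bigl[\gamma x\mu-\frac{r(1+m^*)-\sigma^*\sigma}{D}\,x^2\Bigr]
+2e_1\bigl(r\mu-\gamma x(1+m)\bigr).
\end{multline}

Since $\sigma^*\le m^*$, the fraction in \eqref{eq-Phi} is at least
$\gamma(1-\sigma/r)$. Suppose $\sigma\le r(1-2\lambda/5)$. Using
$x\mu\le3\mu^2/(4\lambda)+\lambda x^2/3$ and $v\gamma\le\lambda$, we bound the term
with square brackets by
\[
2v\gamma\Bigl(x\mu-\frac{2\lambda}5x^2\Bigr)
\le2v\gamma\Bigl(\frac{3\mu^2}{4\lambda}-\frac{\lambda x^2}{15}\Bigr)
\le\frac32\mu^2-cx^2 .
\]
For larger $\sigma$ the same bound holds with a constant added, because $x$ and
$\sigma$ are bounded. The last term of \eqref{eq-Phi} is at most
$C|e_1|(|\mu|+\rho)$, because $x(1+m)=x(1+m^*)+x\mu$. By Young's inequality,
\[
\Phi'\le-2r\mu(v-u^*)+\frac74\mu^2-c\rho^2+Ce_1^2
+C\,\one\{\sigma>r(1-2\lambda/5)\}.
\]
Now integrate, divide by $2r^2$, and use $|\Phi|\le C$ and Lemma~\ref{lem-var}.
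\end{proof}

\subsection{Closing the loop}

Take any $u(\cdot)$ as in Section~\ref{sec-server}, and any $v(\cdot)$ and
$\beta(\cdot)$ as above. Define their {\em mismatch}
\[
e=|u-v|+|v-\lambda p|+|m-r(1-b)| .
\]
It vanishes when the two models have the same overflow rate, this rate is the one
produced by the empty I-queues, and the count \eqref{eq-count} is respected.

\begin{prop}\label{prop-loop}
For all $T>0$,
\[
\int_0^T\Bigl[\delta^2+\Bigl(\sum_{j\ge1}|\hat Y_j-Y^*_j|\Bigr)^2\Bigr]
\le C\Bigl(1+\omega(T)+\int_0^Te^2\Bigr).
\]
\end{prop}

\begin{proof}
We have $|d-\delta|\le e/r$, and $h\le e$ by \eqref{eq-b}. Coupling the two
Poisson mixtures gives
\begin{equation}\label{eq-W1}
\sum_{j\ge1}|\hat Y_j-Y^*_j|\le\SE|X-X^*|\le\rho+r|d|\le\rho+r|\delta|+e .
\end{equation}
In particular, $|v-u^*|\le e+\lambda|p-p^*|\le\rho+r|\delta|+2e$. Therefore
\[
(u-u^*)\delta\le(v-u^*)d+Ce(|\delta|+\rho+e),\qquad
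d^2\le\delta^2+Ce(|\delta|+e).
\]
Next, $m\ge0$ implies $b\le1+e/r$. Since $\delta$ is bounded,
\[
\delta\log\frac\lambda b\ge\frac{\delta^2}{\max(\lambda,b)}
\ge\delta^2(1-e/r)\ge\delta^2-Ce|\delta| .
\]
Combining these bounds with Propositions~\ref{prop-server} and \ref{prop-iq}, we
obtain
\[
\int_0^T(\delta^2+c\rho^2)\le\frac78\int_0^T\delta^2
+C\int_0^Te(|\delta|+\rho+e)+C(1+\omega(T)).
\]
By Young's inequality,
$\int_0^T(\delta^2+\rho^2)\le C(1+\omega(T)+\int_0^Te^2)$. It remains to use
\eqref{eq-W1}.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

\subsection{Preliminaries; proof of part (i)}

We may assume that each job carries a uniformly chosen default server, which is
used if the job overflows. We also take the destinations of successive tokens
from an independent i.i.d.\ uniform sequence. Let $o$ be the state in which all
servers are idle and all tokens are at dispatcher $1$.

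A busy server receives only jobs for which it is the default, and these arrive
at rate $\lambda$. So, given the past at its start, each busy period is
stochastically dominated by an $M/G/1$ busy period $\tau$ of mean $1/(1-\lambda)$.
Busy periods start at total rate at most $\lambda n$, and those in progress at
time $0$ are finite. Hence, for every initial state,
\[
\limsup_{t\to\infty}\BP\{\max_iW_i(t)>w\}\le\lambda n\,\BE(\tau-w)^+ .
\]
Fix $w$ such that the right side is at most $1/2$. From any state with
$\max_iW_i\le w$, the process is at $o$ after time $w+3n$ with probability bounded
away from $0$. Indeed, it suffices that nothing arrives for time $w$, and that at
most $n$ jobs of size at most $2$ then arrive in separate time slots of length
$3$, each moving one token to dispatcher $1$.

Thus the lower limit, as $t\to\infty$, of the probability of being at $o$ is
bounded away from $0$ uniformly in the initial state. So $o$ is reached almost
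surely from every state, and its mean return time is finite. This proves
Theorem~\ref{th-main}(i). Moreover, the time average of the expectation of any
bounded function of the state converges to its stationary expectation.

In the next two subsections the system starts from $o$. We need one a priori
bound.

\begin{lemma}\label{lem-low}
There is $v_0=v_0(\lambda,r)\in(0,\lambda]$ such that $\BP\{u^n(t)<v_0\}\le C/n$ for
all $t\ge1$.
\end{lemma}

\begin{proof}
Condition on the past up to time $t-1$. At that time at least $R/2$ dispatchers
hold at most $2r$ tokens. Let $M$ be the number of these that receive at least
$2r$ jobs in $(t-1,t]$ and are not among the destinations of the next $3n$ tokens.
Since $(1-1/R)^{3n}\ge4^{-3r}$, we have $\BE M\ge2c_0R$ for some
$c_0=c_0(\lambda,r)>0$. The indicators that make up $M$ are negatively correlated,
so $M$ has variance at most $R$, and $\BP\{M<c_0R\}\le C/n$.

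With probability at least $1-1/n$, at most $2n$ jobs arrive in $(t-1,t]$. In that
case at most $3n$ tokens are sent, and all the dispatchers counted by $M$ have
empty I-queues at time $t$. Take $v_0=\lambda c_0$.
\end{proof}

We apply Sections~\ref{sec-server} and \ref{sec-iq} to each realization of the
system, with the inputs
\[
u=u^n\one_{[0,\infty)},\qquad v=\max(u^n,v_0),\qquad
\beta(t)=\frac1R\,\#\{\text{tokens sent in }(0,t]\}.
\]
The functions $b$, $\hat Y_j$, $p$ and $m$ are now adapted random processes.

\subsection{Comparison for the servers}

\begin{lemma}\label{lem-cmp-server}
$\displaystyle\BE\int_0^T(B^n-b)^2\le2\lambda T/n+C\omega(T)$.
\end{lemma}

\begin{proof}
Let $f_t(z)$, $z\ge0$, be the fraction of servers that would be busy at time $z$
if arrivals stopped at time $t$. Thus $f_t(z)=B^n(z)$ for $z\le t$, and
$f_t(z)=F^n(t,z-t)$ for $z\ge t$. The function $f_t$ changes only at arrivals. A
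job of size $S$ sent at time $t$ to a server with workload $W$ adds to it
$n^{-1}\one_{[t+W,\,t+W+S)}$. For fixed $W,w\ge0$,
\[
\BP\{W\le w<W+S\}=\bar G(w)+(\CG-I)\one_{[0,W)}(w).
\]
A job routed by a token has $W=0$, and an overflowing job samples the servers
uniformly. Hence
\begin{equation}\label{eq-mart}
f_t-f_0-\int_0^t(g_s+A_sf_s)\,ds
\end{equation}
is a martingale, both in $L^2[0,\infty)$ and at each fixed $z$, where
\[
g_t(z)=\lambda\bar G(z-t)\one\{z\ge t\},\qquad
A_tf=u^n(t)\,(\CG-I)(f\one_{[t,\infty)}).
\]

The operators $A_t$ are bounded on $L^1$ and on $L^2$. Let $\hat f$ solve
$\hat f_t'=g_t+A_t\hat f_t$ with $\hat f_0=f_0=0$. The operator $\CG$ is a
contraction of $L^2$ that preserves the functions supported on $[t,\infty)$, so
$\langle f,A_tf\rangle\le0$ for all $f\in L^2$. The jumps of $f_t$ occur at rate
$\lambda n$ and have mean squared $L^2$ norm $\BE S/n^2$. Therefore
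\begin{equation}\label{eq-L2}
\BE\|f_T-\hat f_T\|_{L^2}^2
=2\,\BE\int_0^T\langle f_t-\hat f_t,A_t(f_t-\hat f_t)\rangle\,dt+\frac{\lambda T}n
\le\frac{\lambda T}n .
\end{equation}

The equation for $\hat f$ is the forward equation of the following motion. Mass is
injected at rate $\lambda$, and mass injected at time $s$ is placed at $z=s+S^e$,
where $S^e$ has distribution $G_e$. As long as $z\ge t$, it makes $G$-distributed
jumps to the right at rate $u(t)$. It therefore comes to rest at $\tau(s,S^e)$,
and mass located in $[0,T)$ at time $T$ is already at rest. So
$\hat f_T=\lambda\one_{[0,\infty)}K$ a.e.\ on $[0,T]$.

On that interval, $b-\hat f_T=\lambda\one_{(-\infty,0)}K$. This function is
non-negative and bounded, and its integral is at most $C\omega(T)$ by
Lemma~\ref{lem-eps}. Since $f_T=B^n$ on $[0,T]$, the claim follows from
\eqref{eq-L2}.
\end{proof}

\subsection{Comparison for the I-queues}

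Let $\Delta_j=Y^n_j-\hat Y_j$ and $\|\Delta\|^2=\sum_{j\ge1}\Delta_j^2$. Note that
$\Delta_0=0$.

\begin{lemma}\label{lem-cmp-iq}
$\displaystyle\BE\int_0^T\bigl[(v-u^n)+\|\Delta\|^2+(m^n-m)^2\bigr]\le C(1+T/n)$.
\end{lemma}

\begin{proof}
The bound on $v-u^n\in[0,1]$ follows from Lemma~\ref{lem-low}.

Consider $\|\Delta\|^2$ between token placements. Tokens are removed at total rate
at most $\lambda n$, and each removal decreases one coordinate of $Y^n$ by $1/R$.
Together with \eqref{eq-Y}, this shows that the drift of $\|\Delta\|^2$ is at most
\[
-2\sum_{j\ge1}(\lambda r+jv)\Delta_j(\Delta_j-\Delta_{j+1})
+2(v-u^n)\sum_{j\ge1}j(Y^n_j-Y^n_{j+1})\Delta_j+\frac{\lambda n}{R^2}.
\]
In the first sum use
$2\Delta_j(\Delta_j-\Delta_{j+1})\ge\Delta_j^2-\Delta_{j+1}^2$ and sum by parts. In
the second use $|\Delta_j|\le1$ and $m^n\le r$. The drift is then at most
\[
-v_0\|\Delta\|^2+2r(v-u^n)+C/n .
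\]

Now consider a token placement. Let $(QY)_j=(1-1/R)Y_j+Y_{j-1}/R$. The new value
of $Y^n$ has conditional mean $QY^n$ and total conditional variance at most
$R^{-2}$. The distribution of $N$ is convolved with the Poisson distribution of
mean $1/R$, whereas $Q$ convolves it with the Bernoulli distribution of the same
mean. The $\ell^1$ distance between the tails of these two distributions is
$2(e^{-1/R}-1+1/R)\le R^{-2}$. So the new value of $\hat Y$ is within $R^{-2}$ of
$Q\hat Y$ in $\ell^1$. Since $\|Q\Delta\|\le\|\Delta\|$ and $|(Q\Delta)_j|\le1$, a
placement increases $\|\Delta\|^2$ by at most $4R^{-2}$ in conditional mean.

The expected number of placements in $(0,T]$ is at most $\lambda nT$, and
$\|\Delta(0)\|^2\le r$. Adding the contributions, we get
$v_0\,\BE\int_0^T\|\Delta\|^2\le C(1+T/n)$.

Finally, placements do not change $m^n-m$. Between placements this difference has
drift
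\[
-v(m^n-m)+(v-u^n)m^n-\lambda r\Delta_1 ,
\]
and it has jumps of size $1/R$ at rate at most $\lambda n$. So the drift of
$(m^n-m)^2$ is at most $-v_0(m^n-m)^2+C[(v-u^n)+\Delta_1^2+1/n]$. Integration gives
the remaining bound.
\end{proof}

\subsection{Proof of part (ii) and of Corollary~\ref{cor-main}}

By \eqref{eq-count}, the mismatch satisfies
\[
e\le2(v-u^n)+\lambda|\Delta_1|+|m^n-m|+r|B^n-b| .
\]
Lemmas~\ref{lem-cmp-server} and \ref{lem-cmp-iq} therefore give
$\BE\int_0^Te^2\le C(1+\omega(T)+T/n)$. Apply Proposition~\ref{prop-loop} to each
realization, and then use the two lemmas again:
\[
\BE\int_0^T\Bigl[(B^n-\lambda)^2+\sum_{j\ge1}(Y^n_j-Y^*_j)^2\Bigr]
\le C\bigl(1+\omega(T)+T/n\bigr).
\]
Divide by $T$ and let $T\to\infty$. This proves the first bound of
Theorem~\ref{th-main}(ii). In particular, $\BE(u^n-u^*)^2\le C/n$ in steady state.

Now let the system be stationary. Evaluating \eqref{eq-mart} at $t=z=w$ gives
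\begin{equation}\label{eq-w}
B^n(w)=F^n(0,w)+\int_0^w\bigl[\lambda\bar G+u^n(t)(\CG-I)F^n(t,\cdot)\bigr](w-t)\,dt+M_w ,
\end{equation}
where $\BE M_w=0$ and $\BE M_w^2\le\lambda w/n$. By \eqref{eq-PK}, the triple
$(\lambda,F^*,u^*)$ satisfies the same identity with $M_w=0$. Let $a(w)$ be the
supremum over $x\le w$ of $[\BE(F^n(x)-F^*(x))^2]^{1/2}$. Subtracting the two
identities, we find
\[
a(w)\le C(1+w)n^{-1/2}+2\lambda\int_0^wa(x)\,dx .
\]
Gronwall's inequality gives the second bound of Theorem~\ref{th-main}(ii). \qed

\begin{proof}[Proof of Corollary~\ref{cor-main}]
(i) The stationary distribution is unique, so it is invariant under relabeling
the servers and, separately, the dispatchers. Hence a joint tail probability of
finitely many workloads and I-queue lengths differs by $O(1/n)$ from the
expectation of the corresponding product of the variables $F^n(w)$ and $Y^n_j$.
Apply Theorem~\ref{th-main}(ii).

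(ii) Let $\bar F(w)=\BE F^n(w)$ and $q(w)=\BP\{D^n>w\}$. Arrivals are Poisson, so
$\lambda q(w)=\BE[u^nF^n(w)]$. Hence $q\le\bar F$ and
$|\lambda q-u^*\bar F|\le Cn^{-1/2}$. Take expectations in \eqref{eq-w} and use
\eqref{eq-PK}:
\[
\bar F=\bar F(0)-\lambda+\lambda\bar G_e+\lambda\,\CG_eq .
\]
Letting $w\to\infty$ shows that $\bar F(0)=\lambda$. The operator $\CG_e$ has norm
at most $1$ in the supremum norm, so comparison with \eqref{eq-PK} gives
$(1-u^*)\sup|\bar F-F^*|\le Cn^{-1/2}$. This yields the bound on $|q-p^*F^*|$.
Also $q\le\bar F\le\sum_{k\ge0}\lambda^{k+1}\CG_e^k\bar G_e$, and the integral of
the last function is $\lambda\BE S^2/(2(1-\lambda))$. Convergence of the mean
follows by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{th-ode}}\label{sec-ode}

Here $G=G_e$ is exponential, so $\omega$ is bounded. Equations \eqref{eq-ode-y}
are the forward equations of a birth-and-death chain whose birth rate
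$r(s_1-s_2)$ is at most $r$. This chain does not explode, so $(Y_j(t))$ is the tail
of its distribution. At time $t-1$ the chain is at most $2r$ with probability at
least $1/2$. With probability bounded away from $0$, it then has no births and
empties by time $t$. So $u(t)\ge v_0$ for $t\ge1$, for some $v_0>0$.

For given $u(\cdot)$, equations \eqref{eq-ode-s} are linear and have a unique
bounded solution. It is the density of independent walkers on $\{1,2,\dots\}$ that
step up at rate $u(t)$ and down at rate $1$. They are injected at site $1$ at rate
$\lambda$ and leave on reaching $0$. In particular, $\sum_ks_k(t)$ stays finite.
After moving the time origin to $1$, we may therefore assume that $u\ge v_0$ on
$[0,\infty)$.

Take $v=u$ and $\beta'=r(s_1-s_2)$, and extend $u$ by $0$ to negative times. A
walker injected at time $s$ leaves at a time with distribution $K(s,\cdot)$, and
the total exit rate is $s_1$. So on $[0,\infty)$ the difference $s_1-b$ equals the
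exit rate of the initial walkers minus $\lambda\one_{(-\infty,0)}K$. Both functions
are bounded and integrable, the second by Lemma~\ref{lem-eps}. Hence
$\int_0^\infty(s_1-b)^2<\infty$.

The chain $N$ of Section~\ref{sec-iq} has the same rates as the chain with tail
$(Y_j)$, and starts from $0$. Under the monotone coupling, each extra token
disappears at rate at least $v_0$. So $\sum_j|Y_j-\hat Y_j|\le r\exp(-v_0t)$.

Since $u=\lambda(1-Y_1)$ and $\sum_{j\ge1}Y_j=r(1-s_1)$, these two bounds show that
the mismatch $e$ is square integrable on $[0,\infty)$. By
Proposition~\ref{prop-loop}, $\int_0^\infty(Y_j-Y^*_j)^2<\infty$ for each $j$. Each
$Y_j$ is Lipschitz, so $Y_j(t)\to Y^*_j$, and in particular $u(t)\to u^*$.

Finally, the lifetime of a walker is dominated by its lifetime for
$u\equiv\lambda$, which has finite mean. By dominated convergence, the
contribution of the initial walkers to $s_k(t)$ tends to $0$. For the same reason,
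the contribution of the injected walkers tends to its stationary value for
$u\equiv u^*$, which is $\lambda(u^*)^{k-1}$. \qed

\end{document}
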